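\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title{Conformal classes of Lorentzian tori without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the conformal classes of time-orientable $2$-dimensional Lorentzian tori that contain a metric without conjugate points. No symmetry is assumed. They are the flat classes, and those whose lightlike foliations are made of Reeb components bounded by hyperbolic leaves that all have the same multiplier. In particular, a complete Lorentzian torus without conjugate points is flat, and there exist tori without conjugate points that have no Killing field.
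\end{abstract}

\section{Introduction}

It is a classical theorem of E.~Hopf \cite{Hopf} that a Riemannian $2$-torus without conjugate points is flat. Ch.~Bavard and P.~Mounoud \cite{BM1} showed that this fails in Lorentzian signature: the Clifton--Pohl tori have no conjugate points. To our knowledge, the other known examples and obstructions all require a symmetry.

A torus without conjugate points that has a timelike conformal vector field is flat \cite{PR}. On a non flat torus $T$ with a (non zero) Killing field $K$, the norm of $K$ defines a periodic function $f$, and $T$ is locally modeled on a surface $E_f$ \cite{BM2}. If $T$ has no conjugate points then it is \emph{Reeb}, that is, its lightlike foliations are unions of Reeb components \cite[Th\'eor\`eme 5.29]{BM2}. If moreover the zeros of $f$ are simple, L.~Mehidi \cite{Me} proved that $|f'|$ takes the same value at all of them. To interpret this condition, Mounoud \cite{Mo} described the conformal classes of tori with a Killing field, up to finite covers, by means of the vector field $f\partial_y$ on the circle. He deduced that the tori in Mehidi's theorem are conformal to Reeb tori locally modeled on $E_{f_b}$, where $f_b(y)=\sin y\,(1+b\sin y)$ and $|b|<1$. He left open whether the classes with $|b|\geq 1/8$ contain a metric without conjugate points.

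The goal of this article is to decide which conformal classes contain such a metric, with or without a Killing field. A closed lightlike geodesic is \emph{hyperbolic with multiplier $m>1$} if its holonomy, as a leaf of a lightlike foliation, has derivative $m^{\pm1}$. We call a Lorentzian torus \emph{balanced} if
\begin{itemize}
\item it has a finite, non zero number of closed lightlike geodesics, which are disjoint and belong alternately to the two lightlike foliations;
\item they are all hyperbolic, with the same multiplier.
\end{itemize}
This is a conformal property. As we shall see, it amounts to being Reeb and satisfying the second condition.

\begin{theo}\label{main}
The conformal class of a time-orientable Lorentzian torus $T$ contains a metric without conjugate points if and only if $T$ is conformally flat or balanced.
\end{theo}

More precisely, we prove the next two statements, in which time-orientability is not assumed.

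\begin{theo}\label{nec}
A Lorentzian torus without conjugate points is flat or balanced.
\end{theo}

\begin{theo}\label{suf}
A balanced torus that has at least four closed lightlike geodesics, or a Killing field, is conformal to a torus without conjugate points.
\end{theo}

We leave one case undecided: the balanced classes with exactly two closed lightlike geodesics and no Killing field. They are not time-orientable, and Theorem \ref{suf} applies to their time-orientation cover.

The first corollary removes the hypothesis on the zeros of $f$ from the results of \cite{Me,Mo}, and it answers Mounoud's question.

\begin{cor}\label{corK}
Let $T$ be a torus with a Killing field that is not conformally flat. The following are equivalent.
\begin{enumerate}
\item The conformal class of $T$ contains a metric without conjugate points.
\item It contains such a metric with a Killing field.
\item $T$ is Reeb, and $|f'|$ takes the same non zero value at all the zeros of $f$.
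\end{enumerate}
In particular, for every $b\in\,]-1,1[$, every Reeb torus locally modeled on $E_{f_b}$ is conformal to a torus without conjugate points.
\end{cor}

The second one is the Lorentzian Hopf theorem proposed by Peng, Jin and Cui \cite[Section 1]{PJC} for complete tori and for tori of class A (which have no Reeb component). The third one answers a question of Mehidi \cite[Section 1]{Me}.

\begin{cor}\label{corH}
A Lorentzian torus without conjugate points is flat if it is lightlike complete, or if one of its lightlike foliations has no Reeb component.
\end{cor}

\begin{cor}\label{corE}
There exist Lorentzian tori without conjugate points whose conformal class contains no metric with a Killing field.
\end{cor}

We also observe (Proposition \ref{nocover}) that the finite cover can be removed from the main theorem of \cite{Mo}.

\medskip\noindent
{\bf Conventions.} Everything is smooth. Two metrics are conformal if a diffeomorphism sends the light cones of one to those of the other. The lightlike foliations are denoted by $\F$ and $\F'$, and the curvature by $\kappa$. Lightlike geodesics have no conjugate points. Along a geodesic $\sigma$ with $g(\sigma',\sigma')=\epsilon=\pm1$, the normal component of a Jacobi field satisfies
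\begin{equation}\label{jac}
j''+\epsilon\kappa j=0 .
\end{equation}
By Sturm's theorem, $\sigma$ has no conjugate points if \eqref{jac} has a nowhere vanishing solution. Changing $g$ into $-g$ or passing to a cover does not affect conjugate points. We refer to \cite{HH} for the elementary theory of foliations of the torus.

\section{Geometry of bands}\label{bands}

A \emph{rectangle} is a product $Q$ of two intervals with a metric $\pm e^\varphi du\,dv$. We write $p\leq q$ if both coordinates of $p$ are at most those of $q$. A curve is \emph{increasing} if $u',v'\geq0$, and its length is $\int e^{\varphi/2}\sqrt{u'v'}$. For $p\leq q$, let $d(p,q)$ be the supremum of the lengths of the increasing curves from $p$ to $q$. Thus $d(p,r)\geq d(p,q)+d(q,r)$ if $p\leq q\leq r$. We denote by $\diam Q$ the supremum of $d$ and by $|Q|$ the area of $Q$. We have $|\varphi_{uv}|=\frac12|\kappa|e^\varphi$, and the geodesic equations are
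\begin{equation}\label{geo}
u''+\varphi_u u'^2=0,\qquad v''+\varphi_v v'^2=0 .
\end{equation}

\begin{lem}\label{dist}
If $|\kappa|\leq k$ and $|Q|<\infty$, there are lightlike coordinates in which $Q$ is bounded and $|\varphi|\leq k|Q|$. In particular $\diam Q'\asymp|Q'|^{1/2}$ for every subrectangle $Q'$, with constants depending only on an upper bound for $k|Q|$.
\end{lem}
\begin{proof}
Reparameterize $u$ and $v$ so that $\varphi$ vanishes on the two lightlike lines through some point. Integrating $\varphi_{uv}$ gives $|\varphi|\leq k|Q|$, and the rest follows.
\end{proof}

\begin{lem}\label{max}
Let $Q$ be a rectangle without conjugate points whose two intervals have no largest element. Then every increasing geodesic segment from $p$ to $q$ has length $d(p,q)$.
\end{lem}
\begin{proof}
Choose coordinates in which $\{q\geq p\}=[0,\infty[^2$. By \eqref{geo}, the increasing geodesics issued from $p$ leave every compact set. So each of them crosses the segment $\{u+v=c\}$ once, transversally. This defines a continuous map from the closed interval of increasing directions to the segment. It sends endpoints to endpoints and is a local diffeomorphism in between, so it is bijective. Hence $\exp_p$ is a diffeomorphism from its domain in the open cone onto the open quadrant, and the Gauss lemma concludes.
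\end{proof}

In the rest of this section and in the next one, $T$ is a torus on which one lightlike foliation has both a closed leaf and a non closed leaf. Let $\mathcal Z$ (resp.\ $\mathcal Z'$) be the union of the closed leaves of $\F$ (resp.\ $\F'$) that are isotopic to this closed leaf. These sets are compact. They are disjoint, because transverse closed leaves that meet have a non zero intersection number. As $T$ is connected, $\mathcal Z\cup\mathcal Z'\neq T$.

\begin{defi}
The components of $T\smallsetminus(\mathcal Z\cup\mathcal Z')$, which are open annuli, and their lifts to the universal cover $\widetilde T$ are called \emph{bands}. We denote by $\gamma$ a deck transformation generating their fundamental group.
\end{defi}

\begin{lem}\label{rect}
A band $B\subset\widetilde T$ is a rectangle. It has coordinates $(U,V)\in\R^2$, first integrals of $\F$ and $\F'$, in which $\gamma$ is the translation by $(1,1)$. One boundary line of $B$ is the whole side $\{U=-\infty\}$ or $\{V=+\infty\}$. The other is the whole side $\{U=+\infty\}$ or $\{V=-\infty\}$.
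\end{lem}
\begin{proof}
On the annulus $B/\gamma$ both foliations are orientable and have no closed leaf. Each boundary curve is either transverse to $\F$, or a leaf of $\F$ onto which the nearby leaves spiral. So $\F$ has a closed transversal near each end. By the Poincar\'e--Bendixson theorem, every leaf crosses both transversals exactly once and goes from one end to the other. This gives a submersion $U:B\to\R$ whose fibers are the leaves of $\F$ and such that $U\circ\gamma=U+1$. We define $V$ in the same way.

Along a boundary leaf of $\F$, the function $V$ extends to a global coordinate while $U$ tends to $+\infty$ or to $-\infty$. The symmetric statement holds for $\F'$. Therefore $V-U$ is a proper submersion from $B/\gamma$ to $\R$, and it has opposite infinite limits at the two ends. So $V$ maps each leaf of $\F$ diffeomorphically onto $\R$. The lemma follows.
\end{proof}

Note that $\gamma$ moves the nearby leaves of $B$ away from a boundary line located at $-\infty$, and towards a boundary line located at $+\infty$.

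To study a boundary line $c$ of $B$, we may exchange the foliations and invert $\gamma$, so that $c=\{U=-\infty\}$. Let $u$ be a coordinate on the leaf $\{V=0\}$, vanishing on $c$ and positive in $B$. We view it as a first integral of $\F$. Then $\gamma^{-1}$ acts on $u$ by a holonomy map $\phi$ with $\phi(u)<u$ for $u>0$. Let $u_k$ be the value of $u$ on $\{U=-k\}$, so that $u_{k+1}=\phi(u_k)$. The squares $S_k=[-k-1,-k]\times[0,1]$ satisfy, as $k\to\infty$,
\begin{equation}\label{squares}
|S_k|\asymp u_k-u_{k+1},\qquad \diam S_k\asymp\sqrt{u_k-u_{k+1}} .
\end{equation}
Translating them by powers of $\gamma$, we see that the half-strips $[a,b]\times[V_0,\infty[$ have finite area. If $c$ is hyperbolic, so do the quadrants $]-\infty,b]\times[V_0,\infty[$.

\begin{prop}\label{hyp}
If $T$ has no conjugate points, the boundary leaves of the bands are hyperbolic.
\end{prop}
\begin{proof}
We work in the rectangle $B\cup c$. Let $p\in c$ be the point where $V=0$. We first find an increasing geodesic of finite length from $p$ to the side $\{V=+\infty\}$. We do so by comparing a geodesic with its translates, in the manner of Morse and Hedlund.

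Put $D(z)=d(z,\gamma z)$ and $D_0=D(0,0)$. By Lemma \ref{dist}, there is $A\geq1$ such that $[0,1]\times[A,\infty[$ has diameter at most $D_0/2$. Let $D_1>0$ be the infimum of $D$ on the line $\{V-U=A\}$. Let $\sigma$ be an increasing geodesic going from $p$ into $B$. If its direction is close enough to $c$, it reaches $\{V=1\}$ at a point $x$ where $V-U>A$, and $d(p,x)<D_1$. For $z$ on $\sigma$ after $x$ we have $p\leq\gamma^{-1}x\leq\gamma^{-1}z\leq z$. Hence, by Lemma \ref{max},
$$d(p,x)+d(x,z)=d(p,z)\geq d(x,z)+D(z).$$
So $D(z)<D_1$, and $\sigma$ remains in $\{V-U>A\}$.

Suppose that $U$ is unbounded on $\sigma$, and let $x_k$ be the point of $\sigma$ where $U=k$. The arc from $x_k$ to $x_{k+1}$ lies in $[k,k+1]\times[k+A,\infty[$, so $d(x_0,x_k)\leq kD_0/2$. But $x_0\leq(k_0,k_0)\leq(k,k)\leq x_k$ for a fixed $k_0$ and all $k\geq k_0$, so $d(x_0,x_k)\geq(k-k_0)D_0$. This is a contradiction. Thus $U\to U_1<\infty$ and $V\to\infty$ along $\sigma$. The length of $\sigma$ is finite, by Lemma \ref{dist} applied to a half-strip.

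Every point of the quadrant $]-\infty,U_1[\,\times[0,\infty[$ lies between $p$ and a point of $\sigma$. By Lemma \ref{max}, this quadrant has finite diameter. It contains a chain of $k-O(1)$ consecutive translates of $S_k$. So \eqref{squares} gives $u_k-u_{k+1}=O(k^{-2})$, whence $u_k=O(1/k)$.

Assume now that $\phi'(0)=1$. If $\phi''(0)=0$, then $1/u_{k+1}-1/u_k\to0$ and $ku_k\to\infty$, which is excluded. So $\phi''(0)\neq0$, and $\phi(u)<u$ on both sides of $0$. The line $c$ then bounds a second band $B'$. The union $B'\cup c\cup B$ is a rectangle, and $\gamma$ increases both coordinates on $B'$. Extend $\sigma$ backwards to a point $p'\in B'$. For every $k$, the point $\gamma^kp'$ lies between $p'$ and a point of $\sigma$. By Lemma \ref{max}, $k\,d(p',\gamma p')$ is bounded by the length of the extended geodesic. This is absurd, since $d(p',\gamma p')>0$.
\end{proof}

\section{Geometry of saddles}\label{saddles}

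In the presence of a Killing field, a hyperbolic lightlike geodesic ends at a saddle point of the extension $E_f$ \cite{BM2}. In general there is no smooth extension, but enough regularity remains.

Let $c\subset\widetilde T$ be a lift of a hyperbolic closed leaf. By Sternberg's theorem \cite{St}, its holonomy is smoothly conjugate to a linear map. So its foliation has, near $c$, a regular first integral $u$ vanishing on $c$ and such that $u\circ\gamma=\lambda u$ with $\lambda\neq1$. Choose a first integral $w$ of the other foliation so that $g=\pm e^\varphi du\,dw$ with $\varphi=0$ on $c$. After adding a constant to $w$, we have $w\circ\gamma=w/\lambda$. Thus $w$ is an affine parameter of $c$ ranging over a half-line; in particular $c$ is incomplete. The function $\varphi$ is $\gamma$-invariant. On a collar where $|uw|$ is small, it therefore reads
$$\varphi=uw\,\psi(uw,\log|w|),$$
with $\psi$ smooth and periodic in its second variable. Hence $\varphi_u$, $\varphi_w$ and all their derivatives with respect to $u$ are bounded on bounded subsets of the collar.

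By \eqref{geo}, the non lightlike geodesics are the graphs $u(w)$ that satisfy
\begin{equation}\label{graph}
\frac{d}{dw}\log\Big|\frac{du}{dw}\Big|=\varphi_w-\varphi_u\frac{du}{dw}.
\end{equation}
By the above bounds, the Cauchy problem for \eqref{graph} at $w=0$ is well posed. Each $(u_0,\nu)\in\R\times\R^*$ determines one end of geodesic, along which $(u,du/dw)\to(u_0,\nu)$ as $w\to0$. This end has finite length. For small fixed $w$, the map $(u_0,\nu)\mapsto(u,du/dw)$ is a local diffeomorphism. We call $(u_0,\nu)$ the \emph{end data} of the geodesic. The map $\gamma$ sends them to $(\lambda u_0,\lambda^2\nu)$.

We say that a geodesic \emph{tends to the saddle} of $c$ if $(u,w)\to(0,0)$ along it. By \eqref{graph}, it then has end data of the form $(0,\nu)$. If $c$ is the side $\{U=-\infty\}$ of a band, the saddle is the corner $(U,V)=(-\infty,+\infty)$.

From now on in this section, $T$ has no conjugate points and $B$ is a band. Its boundary lines $c_0,c_1$ are hyperbolic by Proposition \ref{hyp}.

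\begin{lem}\label{conn}
A geodesic of $B$ issued from the saddle of $c_0$ tends to the saddle of $c_1$.
\end{lem}
\begin{proof}
Change the sign of one coordinate so that the two saddles become the corners $(-\infty,-\infty)$ and $(+\infty,+\infty)$. Then $\gamma$ is the translation by $\pm(1,-1)$, and our geodesic $\sigma$ is increasing. If the statement fails, then, up to symmetry, $U\to U_1<\infty$ and $V\to+\infty$ along $\sigma$. The quadrants at the two saddles have finite area, so $\sigma$ has a finite length $L$.

Every compact increasing curve of $B$ has an image under a power of $\gamma$ that is contained in $\{U<U_1\}$. This image lies between two points of $\sigma$, so its length is at most $L$ by Lemma \ref{max}.

For $z\in\sigma$, the part of $\sigma$ after $z$ lies in $Q_z=[U(z),U_1]\times[V(z),\infty[$. Put $Q'_z=[U(z),U_1+1]\times[V(z),\infty[$. By Lemma \ref{dist}, $\diam Q_z/\diam Q'_z\to0$ as $z$ goes to the end of $\sigma$. So we can replace the end of $\sigma$ by a strictly longer curve. This produces a compact increasing curve of length greater than $L$, a contradiction.
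\end{proof}

The next statement is the analogue, without Killing field, of Mehidi's obstruction.

\begin{prop}\label{same}
The leaves $c_0$ and $c_1$ have the same multiplier and belong to different foliations.
\end{prop}
\begin{proof}
Let $\lambda_0,\lambda_1$ be the factors by which $\gamma$ multiplies the transverse coordinates of $c_0,c_1$. Let $J$ be the half-line of slopes $\nu$ for which the geodesic with end data $(0,\nu)$ at $c_0$ lies in $B$. By Lemma \ref{conn}, for $(u_0,\nu)$ in a connected neighborhood of $\{0\}\times J$, the geodesic with end data $(u_0,\nu)$ at $c_0$ has end data $(u_1,\nu_1)$ at $c_1$. The map $(u_0,\nu)\mapsto(u_1,\nu_1)$ is a local diffeomorphism and $u_1(0,\nu)=0$. So $A(\nu)=\partial_{u_0}u_1(0,\nu)$ does not vanish. By equivariance,
\begin{equation}\label{equi}
\lambda_0A(\lambda_0^2\nu)=\lambda_1A(\nu).
\end{equation}

Varying $\nu$ gives a non zero solution $j$ of \eqref{jac} that tends to $0$ at the initial end. The geodesic has finite length and $\kappa$ is bounded. If $j$ vanished at some point, then by Sturm's theorem a solution vanishing slightly later would have two zeros on the geodesic. So $j$ does not vanish, and by continuity its sign does not depend on $(u_0,\nu)$. Near the final end, $j$ is the product of $\partial_\nu u(w)$ by a factor of fixed sign. Letting $w\to0$, we find that $\partial_\nu u_1$ does not change sign.

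Hence, for $\nu,\nu'\in J$, the function $u_0\mapsto u_1(u_0,\nu')-u_1(u_0,\nu)$ does not change sign near $0$. It vanishes at $0$, so its derivative $A(\nu')-A(\nu)$ vanishes there too. Thus $A$ is constant, and \eqref{equi} gives $\lambda_0=\lambda_1$. In particular $c_0$ and $c_1$ are both located at $-\infty$ or both at $+\infty$. By Lemma \ref{rect}, they belong to different foliations.
\end{proof}

\section{The model tori}\label{models}

Let $f$ be a $P$-periodic function that has zeros and is affine of slope $\pm1$ near each of them. Let $F$ be a principal value primitive of $1/f$. This means that $F'=1/f$ and that $F-f'(y_0)\log|y-y_0|$ is smooth at each zero $y_0$. The constant $\mu(f)=F(y+P)-F(y)$ is the global invariant of $f\partial_y$ used in \cite{Mo}. For each component $I$ of $\{f\neq0\}$, we endow the \emph{strip} $\R\times I$ with the metric
$$f\,d\theta^2-\frac{dy^2}{f}=f\,dU\,dV,\qquad U=\theta+F(y),\quad V=\theta-F(y).$$
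At a zero where $f'=1$, we glue the adjacent strips using the chart $(V,y)$, in which the metric is $f\,dV^2+2\,dV\,dy$. At a zero where $f'=-1$ we use the chart $(U,y)$, in which it is $f\,dU^2-2\,dU\,dy$. Let $T(f,\ell,\beta)$ be the quotient of this plane by
$$\gamma:(\theta,y)\mapsto(\theta+\ell,y)\quad\text{and}\quad(\theta,y)\mapsto(\theta+\beta,y+P).$$
This torus has the Killing field $\partial_\theta$ and the curvature $f''/2$. It is balanced with multiplier $e^{\ell/2}$. Indeed, with a change of sign at the zero, $\pm e^{U/2}$ (if $f'=1$) or $\pm e^{V/2}$ (if $f'=-1$) is a regular first integral that linearizes the holonomy.

We recall the behavior of its geodesics, see \cite{BM1,Me}. If $C=g(\sigma',\partial_\theta)$ is the Clairaut constant, then
$$y'^2=C^2-\epsilon f,\qquad y''=-\epsilon f'/2,\qquad U'=\frac{C+y'}f,\qquad V'=\frac{C-y'}f .$$
When $y$ reaches a zero $y_0$ of $f$, the geodesic \emph{passes} into the next strip if $y'=f'(y_0)C\neq0$. Otherwise it \emph{stops}: its interval of definition ends there. Suppose $C\neq0$. A geodesic that crosses a strip then passes at one end and stops at the other. A geodesic that enters a strip, turns, and comes back to the same zero, stops there.

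The function $y'$ solves \eqref{jac}. For an independent solution $j$, the Wronskian $W=y'j'-y''j$ is constant, and we put
$$R=\frac{j}{Wy'},\qquad\text{so that}\quad R'=\frac1{y'^2}.$$
Consider a geodesic entering a strip where $\epsilon f>0$ and turning in it, at a non critical point of $f$. Write $|f'|=1/\rho(|f|)$ on the side through which it enters, and let $E=C^2$. The time it spends in the strip is $L(E)=2\int_0^E\rho(r)(E-r)^{-1/2}dr$. We put
\begin{equation}\label{Theta}
\Theta(E)=2L'(E)=\frac4{\sqrt E}+4\int_0^E\frac{\rho'(r)}{\sqrt{E-r}}\,dr .
\end{equation}

\begin{lem}\label{exit}
Suppose that a geodesic enters a strip where $\epsilon f>0$ at time $s_0$, and that $0<R(s_0)<\infty$. If it turns in this strip, suppose also that $R(s_0)\leq\Theta(C^2)$. Then $j$ does not vanish after $s_0$.
\end{lem}
\begin{proof}
If the geodesic does not turn, $R$ is increasing and the claim is clear. Otherwise, let $y(s;E)$ be the solution entering at time $s_0$ with $y'^2=E$. Then $k=\partial_Ey$ solves \eqref{jac}, with $k(s_0)=0$ and Wronskian $1/2$. So $R=R(s_0)+2k/y'$. At the return time we have $k=-y'L'(E)$. Thus $R$ increases to $+\infty$ until the turning point, where $j\neq0$ since $W\neq0$. It then increases from $-\infty$ to $R(s_0)-\Theta(E)\leq0$.
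\end{proof}

We now choose the functions $f$. Fix a concave function $\Lambda\geq0$ on a compact interval, vanishing at both ends and having a single critical point. We require that $|\Lambda'|=1$ where $\Lambda\leq1$, and that $\{\Lambda\geq1\}$ has length $1$. Note that $\Lambda\leq3/2$. Put $\rho_0=19/20$. Fix a function $\rho_*:[0,\infty[\,\to[\rho_0,1]$, equal to $1$ on $[0,1]$ and to $\rho_0$ on $[2,\infty[$, with $|\rho_*'|\leq1/10$.

\begin{defi}
A \emph{tent of size $M>0$} is a translate of $\pm M\Lambda(y/M)$. A \emph{skew tent of size $M>2$} is a non negative function with a single critical point that, up to reversing $y$, consists of three parts:
\begin{itemize}
\item the \emph{steep side}, where it rises from $0$ to $M$ with $f'=1/\rho_*(f)$;
\item the \emph{cap}, of length $M$, where it is concave;
\item the \emph{gentle side}, where it descends from $M$ to $0$ with slope $-1$.
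\end{itemize}
A periodic function $f$ is \emph{admissible} if it is a succession of tents and skew tents of alternating signs, and each steep side is adjacent to a tent of size $1$.
\end{defi}

The strip of a skew tent has metric $-dt^2+h^2d\theta^2$, where $h=\sqrt f$ and $t$ increases from the steep side to the gentle side. On the \emph{zone} $\{2\leq f\leq M\}$ of the steep side, we can take $h=\alpha t$ with $\alpha=1/(2\rho_0)$. The top of the zone is at $t_M=\sqrt M/\alpha$. We deform the metric by setting
\begin{equation}\label{def}
h=\alpha t\,e^{a(x,\theta)},\qquad x=\log t,
\end{equation}
where $a$ is $\ell$-periodic in $\theta$ and supported in the interior of the zone. The point of the next result is that its constants do not depend on the sizes of the tents.

\begin{prop}\label{nocp}
There exist $\delta_0>0$ and $t_*\geq1$ with the following property. Let $f$ be admissible. Deform $T(f,\ell,\beta)$ in each skew tent by a function $a$ (possibly zero) supported in $\{t_*<t<t_M\}$ and such that $\|a\|_{C^2}\leq\delta_0$. Then the resulting torus has no conjugate points.
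\end{prop}
\begin{proof}
The momentum $p=g(\sigma',\partial_\theta)$ is no longer constant in the zones, but it keeps its sign. Indeed, the geodesics with $p=0$ are the lines $\theta=\mathrm{const}$. So geodesics pass and stop as before. There are four cases.

\smallskip\noindent
\emph{1. Geodesics that avoid the supports and stay in a strip where $\epsilon f>0$.}
Such a geodesic does not turn, since it would otherwise pass at one of its ends. So either $y'$ is a nowhere vanishing solution of \eqref{jac}, or the geodesic is the critical orbit, where $\epsilon\kappa\leq0$.

\smallskip\noindent
\emph{2. Geodesics that avoid the supports and cross a tent of size $M$ where $\epsilon f<0$.}
If $C=0$, then $y'$ does not vanish. Otherwise, start from the end of the tent where the geodesic stops, with $R=0$. At the other end,
$$R=\int\frac{dy}{(C^2+|f|)^{3/2}}\leq\frac4{|C|}-\frac4{\sqrt{C^2+M}}+\frac M{(C^2+M)^{3/2}}\leq\frac4{|C|}-\frac3{\sqrt{C^2+M}}.$$
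If the next side is not a steep side, then $\rho'\geq0$ in \eqref{Theta}, so $\Theta\geq4/|C|$. If it is a steep side, then $M=1$, and $\rho'\geq0$ outside $[1,2]$. We have $\int_1^{\min(2,E)}(E-r)^{-1/2}dr\leq4/\sqrt{E+1}$ for $E\geq1$. Hence $\Theta\geq4/|C|-2/\sqrt{C^2+1}$. In both cases Lemma \ref{exit} applies.

\smallskip\noindent
\emph{3. Timelike geodesics that cross a skew tent.}
Parameterized by $t$, they are the trajectories of the Hamiltonian $H=(1+p^2/h^2)^{1/2}$. If $p=0$, then $h$ is a positive solution of \eqref{jac}. We assume $p>0$, the estimates being the same for $p<0$. For a solution $(\Delta\theta,\Delta p)$ of the linearized system, put $R=\Delta\theta/\Delta p$. Outside the support of $a$ this is the function $R$ defined above, because $j=y'\Delta\theta$ and $W=\Delta p$. We have
$$\frac{dR}{dt}=H_{pp}+2H_{p\theta}R+H_{\theta\theta}R^2 .$$
Since $H_{pp}>0$, a positive $R$ stays positive as long as it is finite, and then $j\neq0$.

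Put $Z=pR$ and $z=h/p$, and let
$$b(z)=\min(z^2,1),\qquad G(z)=2\rho_0\big(1-(1+z^2)^{-1/2}\big)\leq2b(z).$$
In the zone, $H_p=h^{-1}(1+z^2)^{-1/2}$, $pH_{pp}=z^2H_p/(1+z^2)$ and $H_\theta=-a_\theta\,pH_p$. It follows that
$$\frac{d\log z}{dx}=1+a_x,\qquad ptH_{pp}=\frac{2\rho_0e^{-a}z^2}{(1+z^2)^{3/2}},$$
and that $d\log p/dx$, $tH_{p\theta}$ and $tH_{\theta\theta}/p$ are $O(\delta_0/(1+z))$. All implied constants are universal. Therefore
\begin{equation}\label{est}
\frac{d}{dx}\big(Z-G(z)\big)=O\Big(\delta_0\,\frac{b(z)+Z+Z^2}{1+z}\Big).
\end{equation}
Let $(p_0,z_0)$ and $(p_1,z_1)$ be the values of $(p,z)$ at the bottom and at the top of the zone. Thus $z_0=\sqrt2/p_0$ and $z_1=\sqrt M/p_1$. The function $z$ is increasing, and
$$\int_{z_0}^z\frac{b(\zeta)}{1+\zeta}\,\frac{d\zeta}\zeta=O\Big(\min\Big(b(z),\frac1{1+z_0}\Big)\Big).$$
By a continuity argument, \eqref{est} has the following two consequences when $\delta_0$ is small.
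\begin{itemize}
\item[(i)] Fix a constant $B_0$. If $0<Z\leq B_0b(z_0)$ at the bottom, then $Z\leq(B_0+3)b(z)$ throughout the zone, and $Z-G(z)$ varies by $O(\delta_0/(1+z_0))$.
\item[(ii)] Follow the geodesic backwards. This changes the sign in the definition of $R$, so that \eqref{est} holds for $Z+G(z)$. If $p_0\leq2$ and $0<Z\leq2$ at the top, then $Z\leq5$ throughout the zone, and $Z+G(z)$ varies by $O(\delta_0/(1+z_0))$.
\end{itemize}
Put $w_i=(1+z_i^2)^{-1/2}$. The increase of $Z$ is at most $2(1-w_0)\leq2b(z_0)$ below the zone, at most $w_1$ on the cap, and equal to $2(1-w_1)$ on the gentle side.

Suppose that the geodesic stops at the foot of the steep side, or that it stops at the foot of the gentle side and $p_0\leq2$. Start from the end where it stops, with $R=0$. By (i) or (ii), $R$ remains finite, and at the other end of the strip
\begin{align*}
Z&\leq2(1-w_0)+2\rho_0(w_0-w_1)+w_1+2(1-w_1)+O\big(\delta_0/(1+z_0)\big)\\
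&\leq4-w_0/10+O(\delta_0w_0)<4 .
\end{align*}
The geodesic then enters a tent, where $\Theta\geq4/p$. So Lemma \ref{exit} applies.

Suppose finally that it stops at the foot of the gentle side and that $p_0>2$. On the steep side it passes into a tent of size $1$, where $|f|\leq3/2$. It crosses this tent and stops. Start from there with $R=0$. At the foot of the steep side we have $Z=O(p_0^{-2})=O(b(z_0))$. By (i), $R$ stays finite and positive along the whole geodesic.

\smallskip\noindent
\emph{4. Spacelike geodesics that meet a support.}
They satisfy $t''=-(1+t'^2)h_t/h$, so $t''<0$ on the ascending part of the skew tent. Suppose that at some time the geodesic is on this part, with $t\geq t_*$ and $t'\geq0$. Followed backwards, it goes down the steep side. It stops either at its foot or at the far end of the adjacent tent of size $1$. Let $s$ be the arc length measured from this end. We claim that, up to the time considered,
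\begin{equation}\label{hardy}
\kappa\leq\frac1{4s^2}.
\end{equation}
Below the level $t_*$ the Clairaut constant satisfies $|C|\geq\alpha t_*$. So the geodesic reaches the zone at a time $s=O(1/t_*)$. Before that, $\kappa$ is bounded by a universal constant. If $t_*$ is large, this time is less than $1$ and \eqref{hardy} holds until then. In the zone $h_t/h=(1+a_x)/t\geq1/(2t)$. So the time taken to climb from the bottom of the zone to the level $t$ is at most $2t$. On the support of $a$ we thus have $s\leq3t$ and
$$\kappa=\frac{h_{tt}}h=\frac{a_x+a_x^2+a_{xx}}{t^2}\leq\frac{27\delta_0}{s^2}.$$
Elsewhere in the zone, and on the cap, $\kappa\leq0$. This proves \eqref{hardy} when $\delta_0$ is small.

Let $j$ be the solution with $j(0)=0$ and $j'(0)=1$. By \eqref{hardy}, the function $\sqrt s\,j'-j/(2\sqrt s)$ is non decreasing while $j\geq0$. So $j>0$ and $j'>0$ up to the time considered.

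If the geodesic turns, we apply this to each of its two halves. By Sturm comparison, the solution with value $1$ and derivative $0$ at the turning point is then positive on both halves. If it does not turn, orient it so that $t'>0$, and use $t$ to orient $y$. At the top of the zone we have $j,j',y'>0$ and $y''<0$, so $R>0$. Afterwards the geodesic meets no support and $y'$ does not vanish. Hence $R$ increases and $j$ stays positive.
\end{proof}

We now describe the effect of these deformations on the conformal structure. With $\xi=x/\alpha$, the deformed zone is conformal to a piece of $-d\xi^2+e^{2a}d\theta^2$. Let $\D$ be the group of diffeomorphisms of $\R$ that commute with the translation by $\ell$. Let $a$ be compactly supported on the cylinder $\R\times\R/\ell\Z$. Its \emph{deviation} is the pair $(\phi,\phi')\in\D\times\D$ defined as follows. The lightlike leaf given by $\theta+\xi=c$ for $\xi\ll0$ is given by $\theta+\xi=\phi(c)$ for $\xi\gg0$. The map $\phi'$ is defined likewise with $\theta-\xi$.

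\begin{lem}\label{dev}
For every $\delta>0$, each element of $\D\times\D$ is the deviation of a compactly supported function $a$ with $\|a\|_{C^2}\leq\delta$.
\end{lem}
\begin{proof}
The set of these deviations is stable under products. Indeed, we can juxtapose two functions after translating one of them in $\xi$ by a large multiple of $\ell$.

Let us show that it contains $(\phi,\phi^{-1})$ for every $\phi$ close enough to the identity in the $C^\infty$ topology. Put $\phi_\xi=(1-\zeta(\xi))\,\mathrm{id}+\zeta(\xi)\phi$, where $\zeta$ is a fixed function equal to $0$ for $\xi\leq-2$ and to $1$ for $\xi\geq-1$. On $\{\xi\leq0\}$, consider the two foliations $\theta+\xi=\phi_\xi(c)$ and $\theta-\xi=c$. Extend them to the cylinder so that the reflection $\xi\mapsto-\xi$ exchanges them. The resulting conformal structure is standard for $|\xi|\geq2$ and has deviation $(\phi,\phi^{-1})$. The curves orthogonal to the circles $\xi=\mathrm{const}$ are symmetric under the reflection. So the function that is constant along them and equals $\theta$ for $\xi\leq-2$ also equals $\theta$ for $\xi\geq2$. Taking it as a new coordinate $\theta$ puts the structure in the required form, with $a$ small and supported in $\{|\xi|\leq2\}$.

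Our set therefore contains the group $\mathcal H$ generated by these pairs. As $\D$ is connected, $\mathcal H$ projects onto each factor. So $\mathcal H\cap(\D\times1)$ is a normal subgroup of $\D\times1$. For $\phi$ and $\chi$ close to the identity, it contains
$$(\phi,\phi^{-1})\,(\chi,\chi^{-1})\,((\chi\phi)^{-1},\chi\phi)=(\phi\chi\phi^{-1}\chi^{-1},\mathrm{id}).$$
Hence the quotient of $\D$ by this subgroup is abelian. But $\D$ is perfect. Indeed, $\D/\ell\Z=\mathrm{Diff}^\infty_+(S^1)$ is simple by a theorem of Herman \cite{He1}, and $\ell\Z$ lies in a copy of the perfect group $\widetilde{\mathrm{PSL}}_2(\R)$. Thus $\mathcal H$ contains $\D\times1$, and $\mathcal H=\D\times\D$.
\end{proof}

\section{The results}

\subsection{Tori without conjugate points}

It remains to treat the tori to which Sections \ref{bands} and \ref{saddles} do not apply. We use a second theorem of Herman (\cite[Chapitre VII]{He2}, see also \cite{NT}). Let $\phi$ be a $C^2$ diffeomorphism of the circle with irrational rotation number, and let $q_k$ be the denominators of the convergents of this number. Then $\phi^{q_k}\to\mathrm{id}$ in the $C^1$ topology.

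\begin{lem}\label{density}
Let $N$ be a nowhere vanishing vector field on a torus endowed with an area form. Suppose that all its orbits are closed, or that none is. Then there are positive functions $\psi_k$ such that $1/\psi_k\to0$ in the $C^1$ topology and $\dv(\psi_kN)\to0$ uniformly.
\end{lem}
\begin{proof}
The statement is unchanged if we multiply $N$ by a positive function. So we may assume that its flow $\Phi_t$ is the suspension, with return time $1$, of a circle diffeomorphism $\phi$. This diffeomorphism is the identity or has irrational rotation number. Let $J_t$ be the Jacobian of $\Phi_t$. By Herman's theorem, there are integers $q_k\geq1$ such that $J_{q_k}\to1$ uniformly. Put $\psi=\int_0^{q_k}J_t\,dt$. It is bounded below by a positive constant independent of $k$, and
$$\dv(\psi N)=J_{q_k}-1 .$$
In particular $|N\psi|=O(\psi)$. Let $E$ be a unit vector, for an auxiliary Riemannian metric, tangent to the fibers of the suspension. These fibers are permuted by the flow, so $\|d\Phi_t(E)\|=O(J_t)$. Since $\log J_t=\int_0^t\dv N\circ\Phi_r\,dr$, we get $|EJ_t|=O(J_t\psi)$ for $0\leq t\leq q_k$. Hence $|E\psi|=O(\psi^2)$. So $1/\psi$ is bounded in the $C^1$ norm, uniformly in $k$. It suffices to multiply $\psi$ by a constant that tends to infinity slowly enough.
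\end{proof}

The next proof adapts Hopf's integration of the Riccati equation. As in the conformally flat case \cite{PR}, both timelike and spacelike geodesics are needed. Lemma \ref{density} makes up for the non compactness of the unit tangent bundles.

\begin{prop}\label{hopf}
Let $T$ be a Lorentzian torus without conjugate points. Suppose that, for each lightlike foliation, all the leaves are closed or none is. Then $T$ is flat.
\end{prop}
\begin{proof}
After passing to a finite cover, we can choose lightlike vector fields $N_\pm$ with $g(N_+,N_-)=1/2$. Write $\nabla N_\pm=\pm\omega\otimes N_\pm$, so that $\dv N_\pm=\pm\omega(N_\pm)$. We identify $(x,s)\in T\times\R$ with the frame $(e^sN_+,e^{-s}N_-)$ at $x$. The horizontal vector fields
$$Y_\pm=e^{\pm s}\big(N_\pm-\omega(N_\pm)\partial_s\big)$$
preserve the product of the area by $ds$. The fields $X_1=Y_++Y_-$ and $X_2=Y_+-Y_-$ generate the spacelike and the timelike geodesic flows, which may be incomplete.

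Take a geodesic with maximal interval $]a,b[\,\ni0$. Let $j_\tau$ be the solution of \eqref{jac} with $j_\tau(0)=1$ and $j_\tau(\tau)=0$. There are no conjugate points, so $j'_\tau(0)$ increases with $\tau\in\,]0,b[$ and is less than $j'_{\tau'}(0)$ for every $\tau'\in\,]a,0[$. As in \cite{Hopf}, its limit as $\tau\to b$ defines measurable, locally bounded functions $r_1,r_2$ on $T\times\R$. They are smooth along the orbits of $X_1$ and $X_2$ respectively, and
$$X_1r_1+r_1^2+\kappa=0,\qquad X_2r_2+r_2^2-\kappa=0 .$$
Add these equations, multiply by $\chi^2$ with $\chi$ smooth and compactly supported, and integrate by parts. We obtain $\int(r_1^2+r_2^2)\chi^2=2\int\chi\,(r_1X_1\chi+r_2X_2\chi)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{energy}
\int(r_1^2+r_2^2)\chi^2\leq8\int(Y_+\chi)^2+(Y_-\chi)^2 .
\end{equation}

Let $\psi_\pm$ be the $k$-th functions given by Lemma \ref{density} for $N_\pm$. Fix a function $\zeta$ equal to $1$ on $]-\infty,0]$ and to $0$ on $[1,\infty[$. Put $\chi_\pm=\zeta(\pm s-\log\psi_\pm)$ and $\chi=\chi_+\chi_-$. We compute
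\begin{align*}
Y_+\chi_+&=-\zeta'\,\frac{e^s}{\psi_+}\,\dv(\psi_+N_+),\\
Y_-\chi_+&=-\zeta'\,\frac{\psi_+}{e^s}\Big(\frac{\omega(N_-)}{\psi_+}-N_-\Big(\frac1{\psi_+}\Big)\Big).
\end{align*}
Both are supported in $\{1\leq e^s/\psi_+\leq e\}$, whose volume is the area of $T$, and both tend uniformly to $0$ as $k\to\infty$. The same holds for $\chi_-$. So the right-hand side of \eqref{energy} tends to $0$, while $\chi=1$ on any given compact set for $k$ large. Hence $r_1=r_2=0$ almost everywhere. Integrating the first Riccati equation against test functions gives $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Let $T$ be non flat and without conjugate points. By Proposition \ref{hopf}, one of its lightlike foliations has a closed and a non closed leaf, so $T$ has a band. By Proposition \ref{hyp}, the boundary leaves of a band are hyperbolic, hence isolated. So each of them bounds a band on its other side too. By Proposition \ref{same}, every band joins the disjoint compact sets $\mathcal Z$ and $\mathcal Z'$. The bands therefore have area bounded below, and there are finitely many of them. The union of their closures is open and closed, so it is $T$. By Proposition \ref{same} again, $T$ is balanced.
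\end{proof}

\begin{rema}\label{reeb}
Let $T$ be balanced, with $2n$ closed lightlike geodesics. By Lemma \ref{rect}, we can choose $\gamma$ so that it moves the nearby leaves away from all of them. So each lightlike foliation consists of $n$ Reeb components. Conversely, a Reeb component of one foliation contains a closed leaf of the other, so the closed leaves of a Reeb torus alternate. Finally, if $n$ is odd the foliations are not orientable, and $T$ is not time-orientable.
\end{rema}

Corollary \ref{corH} follows from Theorem \ref{nec}, this remark, and the incompleteness of hyperbolic leaves noted in Section \ref{saddles}.

\subsection{Conformal classes of balanced tori}

Let $T$ be balanced, with $2n$ closed lightlike geodesics of multiplier $m=e^{\ell/2}$. Choose $\gamma$ as in Remark \ref{reeb}. Label the successive bands of $\widetilde T$ as $\dots,N_i,P_i,N_{i+1},\dots$, in such a way that the leaf between $N_i$ and $P_i$ belongs to $\F$. Let $u_i$ be a first integral of $\F$ that linearizes the holonomy of this leaf. Let $v_i$ be one of $\F'$ that linearizes the holonomy of the leaf between $P_{i-1}$ and $N_i$. We take both positive on $N_i$. By Lemma \ref{rect}, they extend to a conformal diffeomorphism
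$$(u_i,v_i):P_{i-1}\cup\overline{N_i}\cup P_i\longrightarrow\Omega=\{u>0\}\cup\{v>0\}\subset\R^2,$$
which conjugates $\gamma$ to the homothety of ratio $m$. We choose these maps invariant under a deck transformation that sends $N_i$ to $N_{i+n}$. Put $U_i=2\log|u_i|$ and $V_i=2\log|v_i|$. On $P_i$ we have
$$(U_{i+1},V_{i+1})=\Psi_i(U_i,V_i),\qquad\Psi_i\in\D\times\D .$$
The $\Psi_i$ are analogues of the Mather invariant of a diffeomorphism of the interval. The torus $T$ is obtained by gluing $n$ copies of $\Omega/m$ by means of $\Psi_1,\dots,\Psi_n$. So \emph{two balanced tori with the same multiplier and the same list $(\Psi_1,\dots,\Psi_n)$ are conformal.} The coordinates $U_i$ and $V_i$ are unique up to additive constants, since a germ of diffeomorphism commuting with a homothety is linear.

For $T(f,\ell,\beta)$, the $N_i$ being the strips where $f<0$, we can take $(U_i,V_i)=(U,V)$ for $1\leq i\leq n$. Then $\Psi_i=\mathrm{id}$ for $i<n$, and $\Psi_n$ is the translation by
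\begin{equation}\label{transl}
-\big(\beta+\mu(f),\ \beta-\mu(f)\big).
\end{equation}
Moreover, multiplying the size of a negative tent by $M'$ subtracts $2\log M'$ from $\mu(f)$.

\begin{proof}[Proof of Theorem \ref{suf}]
Assume first that $n\geq2$. We build an admissible function $f$ as follows. On $N_2,\dots,N_n$ we put negative tents of size $1$, and on $N_1$ a negative tent of size $M'$. On each $P_i$ we put a skew tent of size $M$. Its steep side is adjacent to $N_2$ if $i=1$, and to $N_i$ if $2\leq i\leq n$. Only gentle sides are adjacent to $N_1$, so $f$ is admissible for all $M>2$ and $M'>0$. For each $M$, we choose $M'$ so that $\mu(f)=0$. The list of $T(f,\ell,0)$ is then trivial.

In the zone of $P_i$, $i\geq2$, we have $(U,V)=(\theta+\xi,\theta-\xi)$ up to additive constants. We can make these constants multiples of $\ell$ by moving the origin of $(\xi,\theta)$. The possible origins occur with period $\ell/2$ in $\xi$. After a deformation by a function $a_i$, the $i$-th element of the list is the deviation of $a_i$. In $P_1$ the direction of $\xi$ is reversed, and we get the inverse of the deviation with its two components exchanged.

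By Lemma \ref{dev}, there are compactly supported functions $a_1,\dots,a_n$, of $C^2$ norm at most $\delta_0$ in the variables $(x,\theta)$, that produce the list of $T$. They do not depend on $M$. We now take $M$ so large that their supports can be placed in $\{t_*<t<t_M\}$. The deformed torus is conformal to $T$, and it has no conjugate points by Proposition \ref{nocp}.

Assume now that $T$ has a Killing field $K$, with $n$ arbitrary. As $T$ is not flat, $K$ generates a free circle action \cite[Th\'eor\`eme 3.25]{BM2}. The closed leaves are isolated, so they are orbits. We normalize $K$ so that its flow at time $\ell$ lifts to $\gamma$. This flow commutes with $\gamma$, so it acts linearly on $u_i$ and $v_i$. Hence $K\cdot U_i=K\cdot V_i=1$, and every $\Psi_i$ is a translation. After adding constants to the coordinates, $\Psi_i=\mathrm{id}$ for $i<n$. Let $f$ be made of $2n$ tents. We choose $\beta$ and the size of one negative tent so that \eqref{transl} equals $\Psi_n$. Then $T(f,\ell,\beta)$ is conformal to $T$ and has a Killing field. It has no conjugate points by Proposition \ref{nocp}.
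\end{proof}

Theorem \ref{main} follows from Theorems \ref{nec} and \ref{suf}, since a time-orientable balanced torus has $n\geq2$ by Remark \ref{reeb}.

\begin{proof}[Proof of Corollary \ref{corE}]
The above construction realizes every list with $n\geq2$. Take one in which $\Psi_1$ is not a translation. This property does not depend on the additive constants, and we have just seen that it excludes a Killing field for every metric of the class.
\end{proof}

\subsection{Tori with a Killing field}

Let $T$ be a non flat torus with a Killing field $K$ of period $\ell$. Its space of orbits is a circle, with a coordinate $y$ given by $dy=i_K\mathrm{vol}$. We have $g(K,K)=f(y)$, and $T$ is locally modeled on $E_f$. Near each orbit the metric reads $f(y)dx^2\pm2\,dx\,dy$, with $K=\partial_x$ \cite{BM2}.

\begin{proof}[Proof of Corollary \ref{corK}]
If $T$ is Reeb, its closed lightlike geodesics are isolated, so they are the orbits on which $f$ vanishes. The local form of the metric shows that the holonomy at a zero $y_0$ has derivative $\exp(\pm\ell f'(y_0)/2)$. By Remark \ref{reeb}, condition (3) therefore means that $T$ is balanced. So (1) implies (3) by Theorem \ref{nec}, and (3) implies (2) by the second part of the proof of Theorem \ref{suf}. Clearly (2) implies (1). Finally $|f_b'|=1$ at the zeros of $f_b$.
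\end{proof}

We end with the version of \cite[Theorem 1.1]{Mo} without finite cover; the results above do not depend on it. As in \cite{Mo}, $X_T$ is the vector field $f\partial_y$ on the circle of orbits. For a function $f_1$ with a period $Q$, $X_{f_1,Q}$ is the vector field $f_1\partial_y$ on $\R/Q\Z$.

\begin{prop}\label{nocover}
Suppose that $f$ and the periodic function $f_1$ have non constant sign. Then $T$ itself is conformal to a torus locally modeled on $E_{f_1}$ if and only if $X_T$ is diffeomorphic to $cX_{f_1,Q}$ for some period $Q$ of $f_1$ and some $c\neq0$.
\end{prop}
\begin{proof}
The necessity is due to Mounoud: by \cite[Propositions 5.5 and 5.7]{Mo}, if two such tori $T$ and $T'$ are conformal, then $X_T$ is diffeomorphic to a multiple of $X_{T'}$. Conversely, let $\varphi$ be a diffeomorphism of circles such that $\varphi'f=c\,f_1\circ\varphi$. The metric $c\,\varphi'(y)\,g$ is conformal to $g$ and has the Killing field $K/c$. The transverse coordinate of this field is $\pm\varphi(y)$, and its norm is $\varphi'f/c=f_1\circ\varphi$. So this metric is locally modeled on $E_{f_1}$.
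\end{proof}

\end{document}
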